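\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Essential saturation of surfaces and OT manifolds]
{Essential saturation of compact complex surfaces and of
Oeljeklaus--Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moosa, Moraru and Toma proved that Inoue surfaces of type $S_M$ are
essentially saturated, although they are not of K\"ahler type. Moosa and Toma
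extended this to Oeljeklaus--Toma manifolds without proper subvarieties of
positive dimension. We determine exactly which compact complex surfaces are
essentially saturated. We also classify the subvarieties of every finite
product of Oeljeklaus--Toma manifolds, and deduce that all these products are
essentially saturated.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{variety} is a reduced irreducible compact complex space. A
\emph{subvariety} is an irreducible closed analytic subset, and a
\emph{surface} is a smooth variety of dimension two. We write $a(X)$ for the
algebraic dimension of $X$ and $\cD(X)$ for its Douady space.

A variety $X$ is \emph{essentially saturated} if countably many analytic
subsets of its powers suffice to define, with parameters, all the others.
By Moosa's theorem \cite{Mo}, in the formulation of \cite{MMT}, this is
equivalent to the following condition, which we take as the definition:
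\begin{quote}
for every $n$, the Douady point of every subvariety of $X^n$ lies in a compact
irreducible component of $\cD(X^n)$.
\end{quote}

\subsection*{Previous results}
Varieties of K\"ahler type, that is, holomorphic images of compact K\"ahler
manifolds, are essentially saturated by Fujiki's theorem \cite{F1}. Moosa,
Moraru and Toma \cite{MMT} gave the first other examples, the Inoue surfaces
$S_M$. They also showed that the Inoue surfaces $S^{(\pm)}$ are not essentially
saturated, and recalled that Hopf surfaces are not.

Call a variety \emph{strongly minimal} if it has no proper subvariety of
positive dimension. Moosa and Pillay \cite{MP} related essential saturation of
strongly minimal manifolds to discreteness of their spaces of correspondences.
Using this, Moosa and Toma \cite{MT} proved that strongly minimal
Oeljeklaus--Toma (OT) manifolds are essentially saturated. To our knowledge
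this is the strongest previous extension of \cite{MMT}. Not every OT manifold
is strongly minimal \cite[\S3]{OVV}.

OT manifolds are known to contain no curves \cite{V1} and no divisors
\cite{BO}, and the surfaces in them were studied in \cite{V2}. Sufficient
conditions for strong minimality are given in \cite{OV,OVV}. Ornea, Verbitsky
and Vuletescu \cite{OVV} proved that subvarieties of \emph{smallest} positive
dimension are flat affine, and noted that no description of all subvarieties
was available.

\subsection*{New results}
Our first theorem settles the problem in dimension two. A \emph{Kato surface}
is a minimal surface with $b_2>0$ containing a global spherical shell. It is an
Enoki surface, an Inoue--Hirzebruch surface, or an intermediate surface. The
Enoki surfaces containing an elliptic curve are the \emph{parabolic Inoue}
surfaces. By Favre \cite{Fa} (see \cite[\S4]{OT2}), each intermediate surface
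is associated with a contracting germ in the normal form
\begin{equation}\label{favre}
(z,\zeta)\longmapsto
\bigl(\lambda\zeta^sz+P(\zeta)+c\,\zeta^{sk/(k-1)},\ \zeta^k\bigr),
\qquad \lambda\in\C^*,\ k\ge2 .
\end{equation}
We call the surface \emph{resonant} if $\lambda$ is a root of unity. The proof
below shows that this does not depend on the choice of germ.

\begin{mainthm}\label{A}
For a non-K\"ahler surface $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is essentially saturated.
\item[(ii)] $a(X)=0$, and no surface with a dominant meromorphic map to $X$
carries a nonzero holomorphic vector field.
\item[(iii)] The minimal model of $X$ is none of the following: an elliptic
surface, a Hopf surface, an Inoue surface $S^{(+)}$ or $S^{(-)}$, a parabolic
Inoue surface, a resonant intermediate surface.
\end{enumerate}
\end{mainthm}

So, besides the surfaces $S_M$, all Inoue--Hirzebruch surfaces, all
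non-parabolic Enoki surfaces and all non-resonant intermediate surfaces are
essentially saturated, and so are all their blow-ups. This gives minimal
examples with every $b_2\geq1$. Varying $\lambda$ in \eqref{favre} shows that
essential saturation is neither open nor closed in holomorphic families.

Theorem~\ref{A} does not use the global spherical shell conjecture. That
conjecture, a proof of which is announced in \cite{OAI}, implies that the
examples just listed are all the non-K\"ahler ones.

For the second theorem we recall the construction of OT manifolds \cite{OT1},
in the generality of \cite{MT}. For $1\le k\le m$, let $K_k$ be a number field
with $s_k\ge1$ real embeddings and $t_k\ge1$ pairs of non-real embeddings. The
real embeddings, together with one from each pair, identify $K_k$ with a
subring of $V_k=\C^{s_k+t_k}$. Let $\Lambda_k$ be a subgroup of finite index in
the ring of integers. Let $U_k$ be a group of totally positive units preserving
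$\Lambda_k$, which the logarithms of the real embeddings map isomorphically
onto a full lattice in $\R^{s_k}$. The maps $z\mapsto uz+a$ define a free,
properly discontinuous, cocompact action, whose quotient is the OT manifold
\[
X_k=(\HH^{s_k}\times\C^{t_k})/(\Lambda_k\rtimes U_k).
\]
The case $s_k=t_k=1$ gives exactly the surfaces $S_M$ \cite{MT}.

Let $R,V,\Lambda,U,\Omega$ be the products over $k$ of $K_k$, $V_k$,
$\Lambda_k$, $U_k$, $\HH^{s_k}\times\C^{t_k}$ respectively. Put
\[
\Gamma=\Lambda\rtimes U,\qquad X=X_1\times\dots\times X_m=\Omega/\Gamma .
\]
A subvariety $Y\subset X$ is \emph{nondegenerate} if none of its projections
$p_k(Y)\subset X_k$ is a point. Every subvariety is the product of a point and
a nondegenerate subvariety of a partial product.

For a $\Q$-subspace $M\subset R$, let $\C M\subset V$ be its complex span and
put $U_M=\{u\in U: uM=M\}$. Call $M$ \emph{special} if
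\[
\C M\cap\Omega\ne\emptyset\qquad\text{and}\qquad
\dim_\Q M+\rk U_M=2\dim_\C \C M .
\]

\begin{mainthm}\label{B}
Let $X$ be any finite product of OT manifolds.
\begin{enumerate}
\item[(a)] The nondegenerate subvarieties of $X$ are exactly the images of the
sets $(b+\C M)\cap\Omega$, with $b\in R$ and $M$ special. In particular there
are only countably many.
\item[(b)] Every subvariety $Y\subset X$ is flat affine, meaning that the
irreducible components of its preimage in $\Omega$ are open subsets of affine
subspaces. Its normalisation is smooth, and it contains no subvariety of
dimension $\dim Y-1$.
\item[(c)] $X$ is essentially saturated.
\end{enumerate}
\end{mainthm}

Part (c) removes the strong minimality hypothesis of \cite{MT}, and part (b)
removes the minimal dimension hypothesis of \cite{OVV}. By (a), no proper
subvariety of positive dimension passes through a very general point of an OT
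manifold. The proofs are complex analytic. They do not use the model-theoretic
trichotomy on which \cite{MMT,MT} rely.

\section{A criterion for essential saturation}

We use the following standard facts.
\begin{itemize}
\item The Douady space of a compact complex space has countably many
irreducible components \cite{F2}. The points representing reduced irreducible
subspaces form an open set \cite{F1}.
\item If $T$ and $M$ are varieties and $Z\subset T\times M$ is a closed
subspace mapping onto $T$, then $t\mapsto[Z_t]$ is a meromorphic map
$T\dashrightarrow\cD(M)$. This follows from the flattening theorem \cite{Hi}.
\item Generically finite surjections of varieties preserve algebraic
dimension.
\item A holomorphic vector field on the regular locus of a normal variety
extends to a derivation of the structure sheaf, and so integrates to an action
of $\C$ \cite{Ka}.
\end{itemize}
A \emph{compact family} in a variety $M$ is an analytic subset
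$Z\subset T\times M$ with $T$ compact. Its fibres $Z_t$ are regarded as subsets
of $M$. The results of this section are variants of the criterion in
\cite{Mo}.

\begin{lemma}\label{components}
The Douady points of the irreducible components of the fibres of a compact
family lie in a compact analytic subset of $\cD(M)$.
\end{lemma}

\begin{proof}
We use induction on $\dim T$. Treating the components of $Z$ separately, we may
assume that $Z$ is irreducible and maps onto $T$. Let $\widetilde Z\to Z$ be a
resolution and $\widetilde Z\to T'\to T$ the Stein factorisation. Let
$Z'\subset T'\times M$ be the reduced image of $\widetilde Z$.

Over a dense Zariski open set $T_0\subset T$, the fibres of
$\widetilde Z\to T'$ are smooth and connected, and $Z'\to T'$ is flat with
reduced fibres. For $t\in T_0$, the set $Z_t$ is then the finite union of the
subvarieties $Z'_{t'}$ with $t'$ over $t$. Their Douady points lie in the image
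of the meromorphic map $T'\dashrightarrow\cD(M)$, which is compact and
analytic. Apply the induction hypothesis over $T\setminus T_0$.
\end{proof}

\begin{lemma}\label{criterion}
For a variety $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is essentially saturated.
\item[(b)] For each $n$ there are countably many compact families in $X^n$ such
that every subvariety of $X^n$ is a fibre of one of them.
\item[(c)] The same as \textup{(b)}, with ``a fibre'' replaced by ``an
irreducible component of a fibre''.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)$\Rightarrow$(b), take the universal families over the compact
components of $\cD(X^n)$. The implication (b)$\Rightarrow$(c) is trivial.

Assume (c). Let $D$ be an irreducible component of $\cD(X^n)$ through the point
of a subvariety. A nonempty open subset of $D$ consists of points of
subvarieties. By Lemma~\ref{components} it is covered by countably many compact
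analytic sets. By Baire's theorem one of these contains a nonempty open subset
of $D$, hence all of $D$. So $D$ is compact.
\end{proof}

\begin{corollary}\label{permanence}
If $X$ is essentially saturated, then so are its powers, every variety with a
finite holomorphic map to $X$, and every variety which is a holomorphic image
of $X$.
\end{corollary}

\begin{proof}
The case of powers is clear. If $f:Y\to X$ is finite, a subvariety
$A\subset Y^n$ is a component of the preimage of its image in $X^n$. So we can
pull back the families in (b) and apply (c). If $f:X\to Y$ is surjective, every
subvariety of $Y^n$ is the image of a subvariety of $X^n$. So we can take the
images of the families in (b).
\end{proof}

\section{Subvarieties of products of OT manifolds}

We keep the notation of Theorem~\ref{B}. Let $s=\sum s_k$, and let
$y:V\to\R^s$ be the $\R$-linear map given by the imaginary parts of the
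coordinates that come from real embeddings. Then $\Omega=y^{-1}(\R_{>0}^s)$ is
convex, and $\Lambda$ is a lattice in $\ker y$.

Write $u_\gamma\in U$ for the linear part of $\gamma\in\Gamma$. It acts
diagonally on $V$. Call $u\in U$ \emph{regular} if its component in each $U_k$
is different from $1$. Since the $U_k$ are torsion free and field embeddings
are injective, no eigenvalue of a regular element is a root of unity.

For a subvariety $Y\subset X$, choose an irreducible component $\widehat Y$ of
its preimage in $\Omega$. Let $\Gamma_Y\subset\Gamma$ be its stabiliser and
$\widehat Y^\nu$ its normalisation. In the next three statements, $G$ is any
subgroup of finite index in $\Gamma_Y$. We put $\Lambda_G=G\cap\Lambda$ and let
$U_G$ be the image of $G$ in $U$. For $G=\Gamma_Y$ we write $\Lambda_Y$ and
$U_Y$. The quotient $\widehat Y^\nu/G$ is a normal variety, finite over $Y$.
For $G=\Gamma_Y$ it is the normalisation of $Y$.

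\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $Y$ is nondegenerate, $U_G$ contains a regular element.
\item[(b)] $\Lambda_G$ acts cocompactly on each level set of $y$ in
$\widehat Y^\nu$.
\item[(c)] \textup{(\cite{V1})} $\dim Y\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $U_G\to U_k$ is trivial. Let $z$ be a coordinate on $V_k$
coming from a real embedding. Then $\operatorname{Im}z$ descends to a
pluriharmonic function on $\widehat Y^\nu/G$, so $z$ is constant on
$\widehat Y$. The embedding is injective, so the translations by which $G$ acts
on $V_k$ are zero. All coordinates of $V_k$ therefore descend to
$\widehat Y^\nu/G$, and $p_k(Y)$ is a point.

Thus, for nondegenerate $Y$, the kernels of the maps $U_G\to U_k$ have smaller
rank than $U_G$. Finitely many such subgroups cannot cover $U_G$.

(b) Write $\widehat Y^\nu=GF$ with $F$ compact. The group $U$ acts properly on
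$\R_{>0}^s$. So the elements $\gamma\in G$ for which $\gamma F$ meets a given
level set lie in finitely many cosets of $\Lambda_G$.

(c) Suppose that $Y$ is a curve. The forms $d^c\log y_j$ descend to the compact
Riemann surface $\widehat Y^\nu/G$. Their differentials are nonzero constant
multiples of $i\,dz_j\wedge d\bar z_j/y_j^2$. By Stokes' theorem $y$ is
constant on $\widehat Y$. Hence $U_G$ is trivial, and $Y$ is a point by the
proof of (a), a contradiction.
\end{proof}

\begin{lemma}\label{flow}
Let $h$ be a $\Lambda_G$-invariant holomorphic function on $\widehat Y^\nu$.
Let $\xi$ be a $G$-invariant holomorphic vector field on the regular locus of
$\widehat Y^\nu$. If $\xi h=ch$ for a constant $c\ne0$, then $h=0$.
\end{lemma}

\begin{proof}
The field $\xi$ descends to $\widehat Y^\nu/G$, where it integrates to an
action of $\C$. So there is an entire integral curve
$\phi:\C\to\widehat Y^\nu$ through any given point, and
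$h(\phi(t))=e^{ct}h(\phi(0))$. By Liouville's theorem the $\HH$-valued
coordinates are constant along $\phi$, so $\phi$ stays in a level set of $y$.
By Lemma~\ref{basic}(b), $h\circ\phi$ is bounded. Hence $h(\phi(0))=0$.
\end{proof}

A meromorphic function $h$ on $\widehat Y^\nu$ is \emph{multiplicative} if
$h\circ\gamma=\chi(u_\gamma)h$ for all $\gamma\in G$, where
$\chi:U_G\to\C^*$ is a character. A \emph{divisor} of $Y$ will mean a
subvariety of dimension $\dim Y-1$. The idea of deducing flatness from the
absence of divisors comes from \cite{OVV}.

\begin{proposition}\label{flat}
Suppose that $Y$ has no divisor.
\begin{enumerate}
\item[(a)] Every multiplicative meromorphic function is constant.
\item[(b)] $\widehat Y=A\cap\Omega$ for a complex affine subspace $A\subset V$.
\item[(c)] If $Y$ is nondegenerate, then $A=b+\C\Lambda_G$ for some $b\in R$.
\end{enumerate}
\end{proposition}

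\begin{proof}
Let $d=\dim Y$. Number the coordinates so that $dz_1,\dots,dz_d$ are
generically independent on $\widehat Y$. Let $\partial_1,\dots,\partial_d$ be
the dual meromorphic vector fields. The group $G$ multiplies each $dz_j$ by a
character of $U_G$. Hence the functions $\partial_iz_j$ are multiplicative, and
$\partial_ih$ is multiplicative whenever $h$ is.

(a) Let $h\ne0$ be multiplicative. Its zero and polar divisors are
$G$-invariant, so they descend to $\widehat Y^\nu/G$. This variety has no
divisor, being finite over $Y$. So $h$ is holomorphic and nowhere zero.

Suppose that $\partial_ih\ne0$ for some $i$. The meromorphic vector field
$\xi=(h/\partial_ih)\,\partial_i$ is characterised by the conditions
\[
\xi h=h,\qquad \xi z_j=0\quad(j\le d,\ j\ne i),
\]
so it is $G$-invariant. Its polar divisor is therefore empty too, and $\xi$ is
holomorphic on the regular locus. This contradicts Lemma~\ref{flow}. So $h$ is
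constant.

(b) By (a), all $\partial_iz_j$ are constant. So $\widehat Y$ lies in an affine
subspace $A$ of dimension $d$. As $A\cap\Omega$ is connected, it equals
$\widehat Y$.

(c) The subspace $W=\C\Lambda_G$ is $U_G$-invariant, and $G$ acts affinely on
$V/W$ through the abelian group $U_G$. Choose $\gamma:z\mapsto uz+a$ in $G$
with $u$ regular, and put $b=a/(1-u)\in R$. The class of $b$ is the only fixed
point of $\gamma$ in $V/W$, so it is fixed by all of $G$.

Let $\ell$ be a linear form on $V/W$ which is an eigenvector for $U_G$. Then
$\ell(z-b)$ is multiplicative, hence constant on $\widehat Y$. The element
$\gamma$ multiplies it by a number different from $1$, so it is zero. Such
forms span $(V/W)^*$, and therefore $A\subset b+W$. Equality holds because $A$
is invariant under translation by $\Lambda_G$.
\end{proof}

The main point is that the hypothesis of Proposition~\ref{flat} always holds.

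\begin{proposition}\label{nodivisor}
No subvariety $Y$ of a product of OT manifolds has a divisor.
\end{proposition}

\begin{proof}
We use induction on $d=\dim Y$, for all products at once. By
Lemma~\ref{basic}(c) we may assume $d\ge2$. After dropping factors, we may
assume that $Y$ is nondegenerate.

Suppose that $D\subset Y$ is a divisor, and choose
$\widehat D\subset\widehat Y$. Only finitely many $\Gamma$-translates of
$\widehat Y$ contain $\widehat D$. Hence $G=\Gamma_D\cap\Gamma_Y$ has finite
index in $\Gamma_D$. By induction, Proposition~\ref{flat} applies to $D$ and
$G$. In particular $\widehat D=A\cap\Omega$ for an affine subspace $A$. Let $W$
be the direction of $A$.

Choose a coordinate subspace $N\subset V$ complementary to $W$, with
coordinates $n=(n_1,\dots,n_r)$. Identify $A\times N$ with $V$ by addition.
Then $\gamma\in G$ acts by
\begin{equation}\label{split}
\gamma(p,n)=(\gamma p,u_\gamma n),
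\end{equation}
and $u_\gamma$ is diagonal on $N$.

\smallskip
\emph{Step 1: $\widehat Y$ contains the product of an open subset of $A$ and a
curve germ.}
Let $\mathcal I$ be the ideal sheaf of $\widehat Y$ in $\Omega$. For
$p\in\widehat D$, consider the ideal
\[
J(p)=\{f(p,\cdot):f\in\mathcal I_{(p,0)}\}\subset\C\{n\}.
\]
Let $J_\ell(p)$ be its image in $P_\ell=\C\{n\}/(n)^\ell$. The image of
$\mathcal I$ in
$\cO_\Omega/(n)^\ell=\cO_{\widehat D}\otimes P_\ell$ is a coherent
$\cO_{\widehat D}$-submodule, whose values at $p$ form $J_\ell(p)$. So, outside
a proper analytic subset, $p\mapsto J_\ell(p)$ agrees with a meromorphic map
from $\widehat D$ to a Grassmannian of $P_\ell$.

By \eqref{split} this map is $G$-equivariant, where $G$ acts on $P_\ell$
through $U_G$, diagonally in the monomial basis. The ratios of its Pl\"ucker
coordinates are therefore multiplicative. They are constant by
Proposition~\ref{flat}(a). By Krull's intersection theorem, $J(p)$ equals a
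fixed ideal $J$ for all $p$ outside a countable union of proper analytic
subsets of $\widehat D$. This ideal is $U_G$-invariant.

Let $C\subset(N,0)$ be the zero germ of $J$. It is cut out of $\widehat Y$ by
$d-1$ equations, so $\dim C\ge1$. Let $C_0$ be any irreducible component of
$C$. Take a product neighbourhood $Q\times Q'\subset\Omega$ of a point of
$\widehat D$, on which $\widehat Y$ is defined by holomorphic functions $f_i$.
Take an irreducible representative of $C_0$ in $Q'$. For a dense set of
$p\in Q$, the functions $f_i(p,\cdot)$ vanish on the germ $C_0$, hence on its
representative. By continuity,
\[
Q\times C_0\subset\widehat Y .
\]
Consequently $C$ is a curve germ, and $Q\times C_0$ contains a nonempty open
subset of $\widehat Y$. We fix one branch $C_0$.

\smallskip
\emph{Step 2: $C_0$ is a monomial curve.}
If $p_k(D)$ were a point, then $W$ would project to $0$ in $V_k$. Step~1 would
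give $\dim p_k(Y)\le1$, contradicting Lemma~\ref{basic}(c) and the
nondegeneracy of $Y$. So $D$ is nondegenerate. Hence $W=\C\Lambda_G$, and $U_G$
contains a regular element $u$. Replacing $u$ by a power, we may assume
$uC_0=C_0$. Let $\alpha_1,\dots,\alpha_r$ be the diagonal entries of $u$ on
$N$.

After renumbering, $C_0$ has a normalisation $t\mapsto n(t)$ with
$n_1(t)=t^{e_1}$ and $e_1\ge1$. The lift of $u$ to the normalisation multiplies
$t^{e_1}$ by $\alpha_1$. So it is $t\mapsto\mu t$ with $\mu^{e_1}=\alpha_1$,
and $\mu$ is not a root of unity. The identities
$n_j(\mu t)=\alpha_jn_j(t)$ now force
\[
n_j(t)=c_jt^{e_j},\qquad c_j\in\C,\ e_j\ge1 .
\]
Let $\mathcal C=n(\C)\subset N$. Then $B=A\times\mathcal C$ is an irreducible
algebraic subset of $V$ of dimension $d$ containing a nonempty open subset of
$\widehat Y$. So $B$ is the algebraic Zariski closure of $\widehat Y$, and is
$\Gamma_Y$-invariant.

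\smallskip
\emph{Step 3: $\Gamma_Y=G$.}
Let $L$ be the image of $\Lambda_Y$ in $V/W\cong N$. By Lemma~\ref{basic}(b)
applied to $D$, the group $\Lambda_G$ is a full lattice in $W\cap\ker y$. It is
contained in the discrete subgroup $\Lambda_Y$ of $\ker y$. Hence $L$ is
discrete. Also $uL=L$, because $\Lambda_Y$ is normal in $\Gamma_Y$.

Suppose that $L\ne0$. The irreducible algebraic curve $\mathcal C$ contains $0$
and is invariant under translation by $L$. So it is a complex line containing
$L$. On this line $u$ is multiplication by $\alpha_1$, and it maps the nonzero
discrete group $L$ onto itself. Therefore it permutes the finitely many
shortest nonzero vectors of $L$, and $\alpha_1$ is a root of unity. This is a
contradiction.

Thus $\Lambda_Y\subset W$, and so $W=\C\Lambda_Y$. It follows that $\Gamma_Y$
acts on $V/W$ through the abelian group $U_Y$. The class of $A$ is the unique
fixed point of the regular element $u$ for this action, so it is fixed by
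$\Gamma_Y$. Hence $\Gamma_Y\subset\Gamma_D$, that is, $\Gamma_Y=G$.

\smallskip
\emph{Step 4: conclusion.}
The vector field $\xi=\sum_je_jn_j\,\partial/\partial n_j$ on $A\times N$ is
tangent to $B$. Hence it is tangent to the component $\widehat Y$ of
$B\cap\Omega$, and its local flow lifts to $\widehat Y^\nu$. By \eqref{split}
and Step~3, $\xi$ is $\Gamma_Y$-invariant and the function $n_1$ on
$A\times N$ is $\Lambda_Y$-invariant. Since $\xi n_1=e_1n_1$, Lemma~\ref{flow}
gives $n_1=0$ on $\widehat Y$. This contradicts $n_1(t)=t^{e_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (b) follows from Propositions~\ref{nodivisor} and~\ref{flat}(b), since the
normalisation of $Y$ is the manifold $\widehat Y/\Gamma_Y$.

For (a) we use two facts from \cite[Ch.~VIII]{Bro}. An extension of $\Z^p$ by
$\Z^q$ has cohomological dimension $p+q$. A group acting freely and properly
discontinuously on a contractible $e$-manifold has cohomological dimension at
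most $e$, with equality if and only if the quotient is compact.

Let $b\in R$, and let $M\subset R$ be a $\Q$-subspace with
$\C M\cap\Omega\ne\emptyset$. Consider the maps
\[
z\mapsto u(z-b)+b+a,\qquad a\in\Lambda\cap M,\quad u\in U_M,\quad
(1-u)b\in\Lambda .
\]
The last condition defines a subgroup of finite index in $U_M$, because the
$U$-orbit of $b$ in $R/\Lambda$ is finite. So these maps form a subgroup of
$\Gamma$ of cohomological dimension $\dim_\Q M+\rk U_M$. It preserves the
nonempty convex set $(b+\C M)\cap\Omega=b+(\C M\cap\Omega)$. Therefore
\begin{equation}\label{hirsch}
\dim_\Q M+\rk U_M\le2\dim_\C\C M .
\end{equation}
If $M$ is special, the quotient is a compact complex manifold, so its image in
$X$ is a subvariety. This subvariety is nondegenerate, since $\C M$ meets
$\Omega$ and hence projects nontrivially to each $V_k$.

Conversely, let $Y$ be nondegenerate and put $M=\Q\Lambda_Y$. By
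Propositions~\ref{nodivisor} and~\ref{flat}(c),
$\widehat Y=(b+\C M)\cap\Omega$ with $b\in R$. Since $\widehat Y/\Gamma_Y$ is
compact, $\dim_\Q M+\rk U_Y=2\dim_\C\C M$. As $U_Y\subset U_M$, equality holds
in \eqref{hirsch}. This proves (a).

Finally, $X^n$ is again a product of OT manifolds. Its subvarieties have the
form $\{x\}\times Y$, where $x$ is a point of a partial product and $Y$ is one
of the countably many nondegenerate subvarieties of the complementary product.
So Lemma~\ref{criterion}(b) gives (c).
\end{proof}

\section{Surfaces: the vector field criterion}

In this section we prove the equivalence of (i) and (ii) in Theorem~\ref{A}.
We use the following classical facts \cite{BHPV,Ko}.

\begin{enumerate}
\item[(S1)] A surface is K\"ahler if and only if it is of K\"ahler type, if and
only if $b_1$ is even. In particular, a surface that meromorphically dominates
a non-K\"ahler surface is non-K\"ahler. A non-K\"ahler surface is either
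elliptic, with $a=1$, or has $a=0$. In the second case it has $b_1=1$,
nontrivial canonical bundle, negative definite intersection form, and only
finitely many irreducible curves.
\item[(S2)] A bimeromorphic map between minimal non-K\"ahler surfaces with
$a=0$ is biholomorphic. (Negative definiteness and adjunction give
$K\cdot C\ge0$ for all curves $C$, so the usual proof applies.)
\item[(S3)] A minimal non-K\"ahler elliptic surface is the image, under a
finite holomorphic map, of a principal elliptic bundle over a smooth curve
(see \cite[Ch.~3]{Bri}).
\end{enumerate}

Let $X$ be a non-K\"ahler surface with $a(X)=0$. Write $X^\circ$ for the
complement of the union of its curves. A \emph{cover} of $X$ is a minimal
surface $Y$ with a dominant meromorphic map $f:Y\dashrightarrow X$. Such a $Y$
is non-K\"ahler with $a(Y)=0$. We say that $X$ has a \emph{virtual vector
field} if some cover carries a nonzero holomorphic vector field. Vector fields
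descend to minimal models, so (ii) says that $a(X)=0$ and $X$ has no virtual
vector field.

\begin{lemma}\label{covers}
Every cover $f:Y\dashrightarrow X$ restricts to a finite unramified covering
$Y^\circ\to X^\circ$, where $Y^\circ\subset Y$ is a Zariski open set meeting no
curve of $Y$. This identifies the covers of $X$, up to isomorphism, with the
connected finite unramified coverings of $X^\circ$. In particular there are
only countably many covers.
\end{lemma}

\begin{proof}
Resolve $f$ and take the Stein factorisation. This gives a finite map
$Y'\to X$, with $Y'$ normal and bimeromorphic to $Y$. By purity of the branch
locus it is unramified over $X^\circ$. The preimage $Y^\circ$ of $X^\circ$ is
smooth and meets no curve of $Y'$. So it is unchanged when we resolve $Y'$ and
contract $(-1)$-curves. By (S2) this process ends with $Y$.

Conversely, by the Grauert--Remmert theorem, finite unramified coverings of
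$X^\circ$ extend uniquely and functorially to normal spaces finite over $X$.
Together with (S2), this gives the identification. Countability holds because
$\pi_1(X^\circ)$ is finitely generated.
\end{proof}

For a cover $Y$, the symbol $Y^\circ$ will always denote this open set.

\begin{proposition}\label{sufficient}
A non-K\"ahler surface $X$ with $a(X)=0$ and no virtual vector field is
essentially saturated.
\end{proposition}

\begin{proof}
As in \cite{MMT,MP}, we reduce to correspondences. Here a
\emph{correspondence} is a two-dimensional subvariety of $X^2$ with both
projections surjective.

\smallskip
\emph{Step 1: there are only countably many correspondences.}
Let $(Y_i,f_i)$ be a countable list of all covers. The minimal model of a
resolution of a correspondence is a cover in two ways. So every correspondence
is the image of $(f_i,f_j\circ g)$ for some $i,j$ and some isomorphism
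$g:Y_i\to Y_j$. Each $\Aut(Y_i)$ is a second countable Lie group with zero Lie
algebra, hence is countable. The claim follows.

\smallskip
\emph{Step 2: only countably many subvarieties $A\subset X^n$ project onto
every factor, and they all have $a(A)=0$.}
Choose a maximal set $I$ of indices such that $A$ projects onto $X^I$. For
$j\notin I$, the projection $A_j$ of $A$ to $X^I\times X$ is a proper
subvariety. Its general fibre over $X^I$ has pure dimension $0$ or $1$. In the
second case $p_j(A)$ would lie in the finite union of the curves of $X$. So
$A_j\to X^I$ is generically finite.

Choose a product of small balls in $X^I$ over which $A_j$ is a disjoint union
of graphs of holomorphic maps. Let $F$ be one of these maps. It is nonconstant,
because $A_j$ is irreducible and $p_j(A)=X$. After shrinking the balls, there
is $i=i(j)\in I$ such that the differential of $F$ with respect to $x_i$ is
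nowhere zero. Write $F=F(x_i,t)$, where $t$ denotes the other variables.

For fixed $t$, the graph of $F(\cdot,t)$ is open in the analytic set
\[
\{(x_i,x_j)\in X^2:(x_i,t,x_j)\in A_j\}.
\]
So it is open in a two-dimensional subvariety of $X^2$ which maps onto the
first factor. This subvariety has algebraic dimension $0$, so it cannot map
onto a curve. Its second projection is nonconstant, hence surjective. Thus it
is a correspondence.

By Step~1 and Baire's theorem, one correspondence $Z_j$ contains the graph of
$F(\cdot,t)$ for all $t$ in a nonempty open set. Since the $A_j$ are
irreducible, $A$ is contained in
\[
A^+=\{x\in X^n:(x_{i(j)},x_j)\in Z_j\text{ for all }j\notin I\}.
\]
The general fibre of $A^+\to X^I$ is finite. So $A$ is an irreducible component
of $A^+$, which leaves countably many possibilities. Moreover
$a(A)=a(X^I)=0$.

\smallskip
\emph{Step 3: arbitrary subvarieties $A\subset X^n$.}
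Group the coordinates according to whether $p_i(A)$ is $X$, a curve, or a
point. Then $A\subset A'\times P\times\{x\}$. Here $A'$ is the projection of
$A$ to the first group of coordinates, and $P$ is a product of curves of $X$,
hence projective.

The fibres of $A\to A'$ define a meromorphic map from $A'$ to a component of
the Hilbert scheme of $P$. That component is projective and $a(A')=0$, so the
map is constant. Thus $A=A'\times A''\times\{x\}$ with $A''\subset P$. There
are countably many choices for $A'$, for $P$, and for the component of the
Hilbert scheme. The point $x$ ranges over a power of $X$. So
Lemma~\ref{criterion}(b) holds.
\end{proof}

For the converse, recall that taking graphs identifies the identity component
$\Aut^0(Y)$ with an open subset of $\cD(Y^2)$.

\begin{lemma}\label{aut}
Let $f:Y\dashrightarrow X$ be a dominant meromorphic map of surfaces, with $X$
essentially saturated. Then $G=\Aut^0(Y)$ is an open subset of a compact
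irreducible analytic subset $T\subset\cD(Y^2)$.
\end{lemma}

\begin{proof}
For $g\in G$, the image of $(f,f\circ g)$ is a two-dimensional subvariety of
$X^2$. So it is a fibre $Z_s$ of one of countably many compact families
$Z\subset S\times X^2$. Let $F\subset Y\times X$ be the graph of $f$. By the
proper mapping theorem,
\[
Z'=\{(s,y_1,y_2):(y_1,x_1),(y_2,x_2)\in F\text{ for some }(x_1,x_2)\in Z_s\}
\]
is a compact family in $Y^2$.

Let $Y^*\subset Y$ be the dense Zariski open set on which $f$ is a local
biholomorphism. The graph of $g$ lies in $Z'_s$ and meets $(Y^*)^2$, where
$Z'_s$ has dimension two. So the graph is a component of $Z'_s$. By
Lemma~\ref{components}, $G$ is covered by countably many compact irreducible
analytic sets. By Baire's theorem and connectedness, one of them contains $G$.
\end{proof}

\begin{proposition}\label{necessary}
An essentially saturated non-K\"ahler surface $X$ with $a(X)=0$ has no virtual
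vector field.
\end{proposition}

\begin{proof}
Suppose that $Y$ is a cover with $G=\Aut^0(Y)\ne1$. Take $T\supset G$ as in
Lemma~\ref{aut}, with universal family $\mathcal Z\subset T\times Y^2$. For
$p\in Y$, the analytic set $\{(t,q):(t,p,q)\in\mathcal Z\}$ coincides over $G$
with the graph of $g\mapsto gp$. Let $O_p$ be its irreducible component
containing this graph. Then $O_p\to T$ is generically finite and surjective.
The image of $O_p$ in $Y$ is a subvariety which contains the orbit $Gp$ and has
the same dimension as that orbit.

Thus every one-dimensional orbit lies in one of the finitely many curves of
$Y$. The fixed locus is a proper analytic subset, so there is an open orbit.
Choose vector fields $v_1,v_2$ with $v_1\wedge v_2\ne0$. Any other vector field
is a combination of these with meromorphic, hence constant, coefficients. So
$\dim G=2$. Taking $p$ in the open orbit gives $a(T)=a(O_p)=a(Y)=0$.

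It follows that no $O_p$ maps onto a curve, so there is no one-dimensional
orbit. Since $K_Y$ is nontrivial, $v_1\wedge v_2$ vanishes at some point $p$.
This point must be fixed by $G$.

We finish with the jet argument of Campana \cite{Ca} and Fujiki \cite{F3}. Let
$\mathfrak m$ be the maximal ideal of $\cO_{Y^2,(p,p)}$. The image of the ideal
of $\mathcal Z$ in $\cO_T\otimes(\cO_{Y^2,(p,p)}/\mathfrak m^\ell)$ is a
coherent subsheaf. It defines a meromorphic map from $T$ to a Grassmannian,
which sends a general $g\in G$ to the ideal of its graph modulo
$\mathfrak m^\ell$. This map is constant because $a(T)=0$.

Letting $\ell$ vary, we see that all $g\in G$ outside a countable union of
proper analytic subsets have the same germ at $p$. They are therefore equal,
which is absurd.
\end{proof}

\begin{proposition}\label{elliptic}
A non-K\"ahler elliptic surface is not essentially saturated.
\end{proposition}

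\begin{proof}
Suppose that $X$ is a counterexample. By Corollary~\ref{permanence}, (S1) and
(S3), we may assume that $X$ is a principal $E$-bundle over a smooth curve $C$,
where $E$ is an elliptic curve. Its characteristic class
$c\in H^2(C,\pi_1(E))\cong\pi_1(E)$ is nonzero, since otherwise $X$ would be
homeomorphic to $C\times E$ and $b_1(X)$ would be even.

Write $c$ as a multiple of a primitive period $\omega$. Identifying
$\C/\Z\omega$ with $\C^*$ gives $E=\C^*/q^\Z$ with $|q|\ne1$. The obstruction
to lifting the structure group from $E$ to $\C^*$ is the image of $c$ in
$\pi_1(E)/\Z\omega$, which is zero. Hence $X=L^\times/q^\Z$, where $L$ is a
line bundle of degree $e\ne0$ and $L^\times$ is the complement of its zero
section.

Choose a finite map $\pi:C\to\PP^1$, of degree $m$. Let $\rho:B\to\PP^1$ be its
Galois closure, and let $\pi_1,\dots,\pi_m:B\to C$ be the maps over $\PP^1$.
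Represent $L$ by a divisor $\Delta$ supported away from the ramified fibres.
Then $\sum_i\pi_i^*\Delta=\rho^*\pi_*\Delta$, so
\[
\textstyle\bigotimes_i\pi_i^*L\cong\rho^*\cO(e).
\]
Let $P\to B$ be the fibre product of the $E$-bundles $\pi_i^*X$. It is a
variety with a finite map to $X^m$. The tensor product maps it onto the Hopf
surface
\[
H=\cO(e)^\times/q^\Z\cong(\C^2\setminus0)/\Theta,\qquad
\Theta=\{\theta\in\C^*:\theta^e\in q^\Z\}.
\]
By Corollary~\ref{permanence}, $H$ is essentially saturated.

This is known to be false, and we include the argument. Vector fields on $H$
lift to $\Theta$-invariant fields, which extend to $\C^2$ and are linear. So
$G=\Aut^0(H)=GL_2(\C)/\Theta$. Take $T\supset G$ as in Lemma~\ref{aut}. Let
$h_1,h_2\in H$ be the classes of $(1,0)$ and $(0,1)$. The points of $T$ whose
fibre contains both $(h_1,h_1)$ and $(h_2,h_2)$ form a compact analytic set.
This set meets the open set $G$ in the infinite discrete set
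$\{\operatorname{diag}(1,\theta):\theta\in\Theta\}$. But a compact analytic set
has only finitely many isolated points.
\end{proof}

Propositions~\ref{sufficient}, \ref{necessary} and~\ref{elliptic} prove
(i)$\Leftrightarrow$(ii).

\section{Surfaces with a virtual vector field}

Condition (ii) is bimeromorphically invariant. So the following proposition
completes the proof of Theorem~\ref{A}.

\begin{proposition}\label{list}
A minimal non-K\"ahler surface $X$ with $a(X)=0$ has a virtual vector field if
and only if it is a Hopf surface, an Inoue surface $S^{(\pm)}$, a parabolic
Inoue surface, or a resonant intermediate surface.
\end{proposition}

We use the following published results on minimal non-K\"ahler surfaces $S$
with $a(S)=0$. A curve is called rational if its normalisation is $\PP^1$.

\begin{enumerate}
\item[(C1)] If $b_2(S)=0$, then $S$ is a Hopf or Inoue surface
\cite{Ko,I1,LYZ,Te}. These contain no rational curves, and Inoue surfaces
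contain no curves at all. Finite unramified coverings of $S_M$ have no nonzero
vector field \cite[Fact~2.1]{MMT}.

\item[(C2)] $S$ contains a non-rational curve if and only if it is a Hopf or
parabolic Inoue surface \cite{Na}. Primary Hopf surfaces and parabolic Inoue
surfaces contain a smooth elliptic curve $E$ with $H_1(E,\Q)\to H_1(S,\Q)$
nonzero. It is the quotient of an invariant punctured line by the defining
contraction.

\item[(C3)] $S$ has at most $b_2(S)$ rational curves. If $b_2(S)>0$, it has
exactly $b_2(S)$ of them if and only if it is a Kato surface \cite{DOT2}. On an
Enoki surface their sum is homologous to zero. On an intermediate surface their
intersection matrix is negative definite, and their union contains a cycle of
curves carrying $H_1(S,\Q)$ \cite{Dl,OT2}.

\item[(C4)] If $S$ has a nonzero vector field, it is a Hopf surface, a surface
$S^{(+)}$, a parabolic Inoue surface, or an intermediate surface
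\cite{I1,DK,DO,DOT1}. Primary Hopf surfaces, the surfaces $S^{(+)}$ and
parabolic Inoue surfaces do have nonzero vector fields. Every Hopf surface has
a finite unramified covering which is primary, and every $S^{(-)}$ has a double
covering of type $S^{(+)}$.

\item[(C5)] If $S$ is Inoue--Hirzebruch or intermediate, the universal covering
of $S^\circ$ is $\HH\times\C$, with coordinates $(\tau,z)$. The deck group has
a subgroup $\Pi$ of finite index with the following generators. In the
Inoue--Hirzebruch case \cite{I2} they are
\[
(\tau,z)\mapsto(\tau+\beta,\,z+\beta'),\qquad
(\tau,z)\mapsto(\varepsilon\tau,\,\varepsilon'z).
\]
Here $\beta$ runs through a lattice in a real quadratic field, $\varepsilon>1$
is a unit, and the prime denotes conjugation. In the intermediate case
\cite[\S\S3--4]{OT2} they are
\[
(\tau,z)\mapsto(\tau+1,\,z),\qquad
(\tau,z)\mapsto\bigl(k\tau,\,\lambda z+Q(e^{-2\pi i\tau})\bigr).
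\]
Here $Q$ is a polynomial, $k$ and $\lambda$ are as in \eqref{favre}, and $\Pi$
corresponds to the index-one cover described there.
\end{enumerate}

In (C5), every $\gamma\in\Pi$ satisfies
$\gamma_*\partial_z=\chi(\gamma)\partial_z$, where $\chi:\Pi\to\C^*$ is a
character. Its image is generated by $\varepsilon'$ or by $\lambda$. So $\chi$
has finite image exactly when $S$ is a resonant intermediate surface.

\begin{lemma}\label{kato}
An Inoue--Hirzebruch or intermediate surface $X$ has a virtual vector field if
and only if $\chi$ has finite image.
\end{lemma}

\begin{proof}
Suppose that $\chi$ has finite image, so that $X$ is intermediate. Then
$\partial_z$ descends to the finite covering $(\HH\times\C)/\ker\chi$ of
$X^\circ$. By (C3) and Grauert's criterion, the curves of $X$ can be contracted
to give a normal variety $\overline X$. The covering extends to a finite map
$\overline Y\to\overline X$ with $\overline Y$ normal. The vector field is then
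defined outside a finite subset of $\overline Y$. So it extends and integrates
to a nontrivial action of $\C$ on $\overline Y$. This action lifts to the
minimal resolution, and so $X$ has a virtual vector field.

Conversely, let $v\ne0$ be a vector field on a cover $Y$. By
Lemma~\ref{covers}, $Y\setminus Y^\circ$ is the union of all curves of $Y$ and
finitely many points. The flow of $v$ preserves each curve, since there are
only finitely many. So all but finitely many of the orbits which meet $Y^\circ$
lie in $Y^\circ$.

Let $\widehat v$ be the lift of $v$ to the universal covering $\HH\times\C$ of
$Y^\circ$. It has an entire integral curve through each point of a dense set.
By Liouville's theorem $\tau$ is constant on these curves, so
$\widehat v=g(\tau,z)\partial_z$ for a holomorphic function $g$. This function
has no zeros, since otherwise the zero set of $v$ would contain a curve meeting
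$Y^\circ$.

Let $t\mapsto(\tau,z(t))$ be an entire integral curve, and let $\Phi$ be a
primitive of $1/g(\tau,\cdot)$ on $\C$. Then $\Phi(z(t))-t$ is constant. So
$z(t)$ is injective and entire, hence affine, and $g(\tau,\cdot)$ is constant.
By density, $g$ depends only on $\tau$.

The field $\widehat v$ is invariant under $\Pi'=\Pi\cap\pi_1(Y^\circ)$, which
has finite index in $\Pi$. That is,
\[
g(\gamma\tau)=\chi(\gamma)g(\tau)\qquad(\gamma\in\Pi').
\]
Among the powers of the generators in (C5) we find $\gamma_0,\gamma_1\in\Pi'$
with $\gamma_0\tau=\alpha\tau$ and $\gamma_1\tau=\tau+\beta$, where $\alpha>1$,
$\beta\ne0$ and $\chi(\gamma_1)=1$. The elements
$\gamma_0^{-n}\gamma_1\gamma_0^n$ show that $g$ has the periods
$\beta/\alpha^n$ for all $n$. So $g$ is a nonzero constant, and $\chi$ is
trivial on $\Pi'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{list}]
The listed surfaces have virtual vector fields by (C4) and Lemma~\ref{kato}.

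Conversely, let $f:Y\dashrightarrow X$ be a cover with a nonzero vector field.
If $Y$ is a Hopf surface, we may assume that it is primary. Resolve $f$ by
blow-ups to a holomorphic map $\widetilde f:\widetilde Y\to X$. Since
$\widetilde f$ has nonzero degree, it is surjective on rational homology. As
both first Betti numbers equal $1$, it is an isomorphism on $H_1(\cdot,\Q)$.
By (C4) there are three cases.

\smallskip
\emph{Case 1: $Y$ is a Hopf or parabolic Inoue surface.}
Let $E\subset\widetilde Y$ be the strict transform of the elliptic curve in
(C2). The map $E\to X$ is nonzero on $H_1(\cdot,\Q)$. So it is nonconstant and
does not factor through $\PP^1$. Thus $X$ contains a non-rational curve. By
(C2) it is a Hopf or parabolic Inoue surface.

\smallskip
\emph{Case 2: $Y$ is of type $S^{(+)}$.}
Let $Y'$ be the cover of $X$ corresponding to the Galois closure of
$Y^\circ\to X^\circ$, and let $H$ be its Galois group. By (S2), $H$ acts
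biholomorphically on $Y'$, and $Y'/H$ is bimeromorphic to $X$.

The surface $Y'$ is also a cover of $Y$. Since $Y$ has no curves,
Lemma~\ref{covers} shows that $Y'\to Y$ is a finite unramified covering. So
$Y'$ has no curves, has a nonzero vector field, and has Euler number $0$. Its
Betti numbers are therefore $1,1,0,1,1$.

The group $H$ acts trivially on $H_1(Y',\Q)\cong H_1(X,\Q)$, and hence on
$H_3(Y',\Q)$ by duality. So every $h\in H$ has Lefschetz number $0$. If
$h\ne1$, its fixed points are isolated, because $Y'$ has no curves. Each has
positive index, because $h$ is holomorphic. Hence $H$ acts freely.

So $Y'/H$ is a surface without curves and with $b_2=0$. It is isomorphic to $X$
by (S2). By (C1), $X$ is an Inoue surface not of type $S_M$, hence of type
$S^{(\pm)}$.

\smallskip
\emph{Case 3: $Y$ is intermediate.}
By (C3), the rational curves of $\widetilde Y$ span $H_2(\widetilde Y,\Q)$, and
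their union carries $H_1(\widetilde Y,\Q)$. The second property shows that they
are not all contracted by $\widetilde f$. So $X$ contains a rational curve, and
$b_2(X)>0$ by (C1). The first property shows that the rational curves of $X$
span $H_2(X,\Q)$.

By (C3), $X$ is a Kato surface and is not an Enoki surface. So it is
Inoue--Hirzebruch or intermediate. By Lemma~\ref{kato} it is a resonant
intermediate surface.
\end{proof}

\end{document}
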